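\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\def\bbC{\mathbb C}\def\bbZ{\mathbb Z}\def\bbQ{\mathbb Q}
\def\scrB{\mathscr B}\def\scrC{\mathscr C}\def\scrD{\mathscr D}
\def\scrP{\mathscr P}\def\scrX{\mathscr X}
\def\calO{\mathcal O}
\def\bfA{\mathbf A}\def\bfH{\mathbf H}\def\bfL{\mathbf L}
\def\bfT{\mathbf T}\def\bfV{\mathbf V}\def\bfone{\mathbf 1}
\def\frakg{\mathfrak g}\def\frakh{\mathfrak h}\def\frakm{\mathfrak m}
\def\frakn{\mathfrak n}\def\frakS{\mathfrak S}
\def\bfp{\mathbf p}
\def\bD{\boldsymbol\Delta}
\def\jj{\mathsf j}
\def\eps{\epsilon}
\def\lam{\lambda}
\def\ov{\overline}
\def\iso{\xrightarrow{\sim}}
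\def\mmod{\text{-}\mathrm{mod}}
\def\op{\mathrm{op}}
\def\eu{\mathrm{eu}}
\def\KZ{\mathrm{KZ}}
\def\IM{\mathrm{IM}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\tr}{tr}

\title{Jantzen sums and the Varagnolo--Vasserot equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the equivalence between the category $\calO$ of a
cyclotomic rational double affine Hecke algebra and a truncated affine parabolic
category O of type $A$, first established by Rouquier, Shan, Varagnolo and
Vasserot. After a one-parameter deformation, the first category is determined by
its Hecke algebra and its Jantzen sum formula. The second one has the same sum
formula.
\end{abstract}

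\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The rational double affine Hecke algebras of the group $G(\ell,1,d)$ are called
cyclotomic (CRDAHA's). Each of them has a highest weight category $\calO$ and a
functor $\KZ$ from $\calO$ to the modules over a cyclotomic Hecke algebra $\bfH$
\cite{GGOR}. Varagnolo and Vasserot \cite{VV} singled out a highest weight
subcategory $\bfA$ of a parabolic category O of $\widehat{\mathfrak{gl}}_N$ at a
negative level. The Kazhdan--Lusztig tensor product provides a tilting module
$\bfT_d\in\bfA$ on which $\bfH$ acts, hence a functor $\Psi=\Hom(\bfT_d,\bullet)$.
They conjectured that $\bfA$ and $\calO$ are equivalent. Among other things, this
expresses the simple characters of $\calO$ by Kazhdan--Lusztig polynomials.

The conjecture is a theorem of Rouquier, Shan, Varagnolo and Vasserot
\cite[thm.~6.9]{RSVV}. We give a new proof of it (Theorem \ref{thm:main}), with the
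same hypotheses and the same conclusion, including the compatibility of $\Psi$ with
$\KZ$. There is no restriction on the level $-e$ or on the charges beyond the
inequalities $\nu_p\geqslant d$ of the statement.

The main work in \cite{RSVV} is to show that $\Psi$ is a quotient functor with good
faithfulness properties. We do not prove any such property beforehand, and we
compare lengths instead. Deform both categories over $\bbC[[\hbar]]$. Each standard
object then embeds in the corresponding costandard one, with a cokernel $J$ of
finite length, whose class is given by a Jantzen sum formula. A highest weight
category of this kind can be rebuilt, one weight at a time, from the modules $J$.
The Hecke algebra determines the part of $J$ which is not killed by the functor to
$\bfH$-modules. On the CRDAHA side, $J$ is the smallest module with this given part.
So, if the module $J$ on the affine side has the same length, it is the same module.
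This is the idea of Theorem \ref{thm:unique}, which is applied through Ringel
duality.

Two things remain to be checked. The first one is that the sum formulas agree. Along
a well-chosen line of parameters, both come from the same computation of the degree
of a determinant, and they are matched by the Murnaghan--Nakayama rule. The second
one is that the action of $\bfH$ on $\bfT_d$ deforms. This holds because it is the
monodromy of a differential equation.

Section 2 proves the uniqueness theorem. Section 3 fixes the parameters, and Section
4 introduces the two categories. The sum formulas are compared in Section 5, and
$\bfT_d$ is deformed in Section 6. The main theorem is deduced in Section 7.

We close this introduction with the relation to earlier work. The proof in
\cite{RSVV} deforms the Kazhdan--Lusztig tensor product over a two-dimensional ring
and studies each prime of height one. It calls on Fiebig's equivalences, the
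Schur--Weyl duality of Brundan and Kleshchev, the Kazhdan--Lusztig equivalence with
quantum groups, and the functors of Bezrukavnikov and Etingof. Losev's proof
\cite{L}, which requires $N$ to be large, also uses a two-dimensional base, together
with categorical actions and crystals. Webster \cite{W} obtains the characters in
$\calO$ by a diagrammatic method. None of these tools is needed here, and no result
of \cite{RSVV} is used. We do rely on the general theory of highest weight and
deformed categories, on the basic properties of $\KZ$, and on two standard
properties of the undeformed tensor product. They are stated where they are needed.

Several ideas are borrowed. Comparing two categories through their deformed Hecke
algebra is Rouquier's method \cite{R}. Building quasi-hereditary algebras and orders
by successive gluings goes back to \cite{MV}, \cite{DR}, \cite{Ko}, and the smallest
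module mentioned above is the intermediate extension of the theory of perverse
sheaves. Jantzen filtrations in highest weight categories over $\bbC[[\hbar]]$ are
studied by Shan \cite{S2}, and the link between sum formulas and Euler
characteristics of Ext groups appears in \cite{AnK}. The degree count of Section 5 is
the classical argument of Shapovalov, Jantzen \cite{J} and Kac--Kazhdan \cite{KK}.
For CRDAHA's, Griffeth \cite{G} has computed the contravariant form itself. Yvonne
\cite{Yv} used a coincidence of sum formulas as evidence for a closely related
conjecture. The new point is that such a coincidence can force an equivalence of
categories.

\section{Highest weight categories}

Throughout, $R=\bbC[[\hbar]]$ and $K=\bbC((\hbar))$. For an $R$-module $M$ we write
$KM=K\otimes_RM$, $\ov M=M/\hbar M$ and $M^*=\Hom_R(M,R)$.

\subsection{Reminder}
Let $\scrC=A\mmod$ be a highest weight $R$-category in the sense of
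\cite[def.~4.11]{R}, on a finite totally ordered set $\Lambda$. Here $A$ is an
algebra which is free of finite rank over $R$. Let $\Delta(\lam)$, $\nabla(\lam)$,
$T(\lam)$, $L(\lam)$ be the standard, costandard, indecomposable tilting and simple
objects. Let $\scrC^\Delta$ be the exact category of $\Delta$-filtered objects. We
use the following facts from \cite[\S 4.1]{R}.

\begin{itemize}
\item[(H1)] The group $\Ext^i(\Delta(\lam),\nabla(\mu))$ is $R$ if $i=0$ and
$\lam=\mu$, and is zero otherwise. The category $\ov\scrC=\ov A\mmod$ is a highest
weight category. The Hom space from a $\Delta$-filtered object to a
$\nabla$-filtered one commutes with reduction modulo $\hbar$. An $R$-free object is
tilting if its reduction is.

\item[(H2)] Let $\mu$ be maximal. Then $\Delta(\mu)$ is projective and
$\nabla(\mu)=\Hom_A(\Delta(\mu),A)^*$. The evaluation map identifies
$\Delta(\mu)\otimes_R\Hom_A(\Delta(\mu),A)$ with an ideal $I$ of $A$. The algebra
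$A/I$ is $R$-free, and $(A/I)\mmod$ is a highest weight category on
$\Lambda\setminus\{\mu\}$ with the same standard and costandard objects.

\item[(H3)] (Ringel duality.) Let $T$ be a tilting object having every $T(\lam)$ as
a summand. Then $\End(T)\mmod$ is a highest weight category for the opposite order,
with standard objects $\Hom(\Delta(\lam),T)$ and costandard objects
$\Hom(T,\nabla(\lam))^*$. The functor $\Hom(\bullet,T)$ is an exact anti-equivalence
between the categories of $\Delta$-filtered objects, and it preserves the Ext groups.
\end{itemize}

\emph{In this section we assume that $KA$ is semi-simple.} Its simple modules are
then the $K\Delta(\lam)$, and $KA=\prod_\lam\End_K(K\Delta(\lam))$.

\subsection{Jantzen modules}
A generator of $\Hom(\Delta(\mu),\nabla(\mu))$ identifies $\Delta(\mu)$ with a
sublattice of $\nabla(\mu)$. The \emph{Jantzen module}
$J(\mu)=\nabla(\mu)/\Delta(\mu)$ has finite length, and
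\begin{equation}\label{eq:top}
\ov{J(\mu)}=\ov{\nabla(\mu)}/L(\mu).
\end{equation}
Define the \emph{Jantzen numbers} $\jj_{\lam\mu}\in\bbZ$ by the equality
$[J(\mu)]=\sum_\lam\jj_{\lam\mu}\,[\ov{\Delta(\lam)}]$ in the Grothendieck group of
modules of finite length. By \eqref{eq:top}, they vanish unless $\lam<\mu$.

\begin{lemma}\label{lem:euler}
For $\lam\neq\mu$ we have
$\jj_{\lam\mu}=-\sum_i(-1)^i\len\Ext^i(\Delta(\lam),\Delta(\mu))$. Hence the Jantzen
numbers of the Ringel dual form the transposed matrix.
\end{lemma}

\begin{proof}
Put $\chi(M)=\sum_i(-1)^i\len\Ext^i(\Delta(\lam),M)$ whenever these lengths are
finite. For any $\lam'$, the modules $\ov{\Delta(\lam')}$ and $\ov{\nabla(\lam')}$
have the same class, being reductions of two lattices in one module. So
$\chi(\ov{\Delta(\lam')})=\delta_{\lam\lam'}$ by (H1). Therefore
$\jj_{\lam\mu}=\chi(J(\mu))=\chi(\nabla(\mu))-\chi(\Delta(\mu))=-\chi(\Delta(\mu))$.
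The last claim follows from (H3).
\end{proof}

Now let $\mu$ be maximal and let $I$ be as in (H2). Put $A_0=A/I$. Abbreviate
$\Delta=\Delta(\mu)$, $\nabla=\nabla(\mu)$, $J=J(\mu)$, and let $\pi:\nabla\to J$ be
the projection.

\begin{lemma}\label{lem:glue}
(a) The ideal $I$ is the common annihilator of the $K\Delta(\lam)$ with
$\lam\neq\mu$. Its action on $K\Delta$ identifies it with $\Hom_R(\nabla,\Delta)$.
In particular, $J$ is an $A_0$-module.

(b) The obvious map is an isomorphism
\[A\iso\{(a,g)\in A_0\times\End_R(\nabla)\,;\,\pi g=a\pi\}.\]
\end{lemma}

\begin{proof}
The ideal $KI$ is the factor of $KA$ labeled by $\mu$, and $I=A\cap KI$ because
$A_0$ is $R$-free. For $\alpha\in\Hom_A(\Delta,A)=\nabla^*$ and $x\in\Delta$, the
endomorphism $y\mapsto\alpha(y)x$ of $\Delta$ is a scalar
$\langle\alpha,x\rangle\in R$. As $\Delta$ is projective, these scalars generate
$R$. So the $A$-linear map $\Delta\to\nabla$, $x\mapsto\langle\bullet,x\rangle$, is
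nonzero modulo $\hbar$, and we may take it as our inclusion. The element $\alpha(y)$
of $I$ acts by $x\mapsto\langle\alpha,x\rangle y$. Thus
$I=\Delta\otimes_R\nabla^*=\Hom_R(\nabla,\Delta)$, which proves (a). In (b), both
sides surject onto $A_0$, and the kernels agree by (a).
\end{proof}

\subsection{Uniqueness results}
Let $\scrC'=A'\mmod$ be a second highest weight $R$-category on the same ordered
set, with $KA'$ semi-simple. We mark with a prime all data attached to it.

\begin{prop}\label{prop:unique}
Let $\eps\in A$ and $\eps'\in A'$ be idempotents, and let
$\phi:\eps A\eps\to\eps'A'\eps'$ be a unital $R$-algebra homomorphism. Assume that,
for all $\lam,\mu$,
\begin{itemize}
\item[(a)] $\eps K\Delta(\lam)$ is nonzero and is isomorphic to
$\phi^*(\eps'K\Delta'(\lam))$,
\item[(b)] $\jj_{\lam\mu}=\jj'_{\lam\mu}$,
\item[(c)] $\eps$ kills no simple submodule of $\ov{\Delta(\lam)}$ and no simple
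quotient of $\ov{\nabla(\lam)}$,
\item[(d)] $(1-\eps)L(\lam)$ and $(1-\eps')L'(\lam)$ have dimension one.
\end{itemize}
Then $\phi$ extends to an isomorphism $A\iso A'$ which identifies $\Delta(\lam)$
with $\Delta'(\lam)$ for each $\lam$.
\end{prop}

\begin{proof}
We use induction on the size of $\Lambda$, the empty case being trivial. Let $\mu$
be maximal and keep the notation of Lemma \ref{lem:glue}. By (a) and Lemma
\ref{lem:glue}(a), the map $\phi$ sends $\eps I\eps$ into $\eps'I'\eps'$. The
induced map $\eps A_0\eps\to\eps'A'_0\eps'$ satisfies (a)--(d), so it extends to an
isomorphism $A_0\iso A'_0$ which matches the standard modules. We identify these two
algebras. Then $J$ and $J'$ are $A_0$-modules with the same class, by (b). Hence
\begin{equation}\label{eq:length}
\len J=\len J',\qquad \len\eps J=\len\eps'J'.
\end{equation}

\emph{Step 1: the lattices $\eps\Delta\subset\eps\nabla$ and
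$\eps'\Delta'\subset\eps'\nabla'$ agree.}
Using (a), identify $\eps K\Delta$ with $\eps'K\Delta'$. After rescaling this
identification, we may assume that $\eps'\nabla'$ is contained in $\eps\nabla$ but
not in $\hbar\,\eps\nabla$. The inclusion $\phi(\eps I\eps)\subset\eps'I'\eps'$ now
reads
\[\Hom_R(\eps\nabla,\eps\Delta)\subset\Hom_R(\eps'\nabla',\eps'\Delta').\]
Pick $x\in\eps'\nabla'$ outside $\hbar\,\eps\nabla$. The left hand side takes $x$ to
an arbitrary element of $\eps\Delta$. We get
\[\eps\Delta\subset\eps'\Delta'\subset\eps'\nabla'\subset\eps\nabla.\]
By \eqref{eq:length}, the first and the last inclusions are equalities. In
particular $\eps J=\eps'J'$ as $\eps A_0\eps$-modules.

\emph{Step 2: this equality extends to an isomorphism of $A_0$-modules
$J\iso J'$.}
For an $A_0$-module $M$ of finite length, consider the canonical maps
\begin{equation}\label{eq:inter}
A_0\eps\otimes_{\eps A_0\eps}\eps M\longrightarrow M\longrightarrow
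\Hom_{\eps A_0\eps}(\eps A_0,\eps M).
\end{equation}
Both become isomorphisms after multiplication by $\eps$. Their composition depends
only on $\eps M$, and its image $M^\circ$ is a subquotient of $M$.

A simple quotient of $J$ is a quotient of $\ov\nabla$. A simple submodule of $J$
lies in $\hbar^{-1}\Delta/\Delta\simeq\ov\Delta$. By (c), neither is killed by
$\eps$. So, for $M=J$, the first map in \eqref{eq:inter} is onto and the second one
is injective. Thus $J=J^\circ$. By Step 1 we have $J^\circ=(J')^\circ$, which is a
subquotient of $J'$. By \eqref{eq:length} it is the whole of $J'$. From now on we
identify $J$ with $J'$.

\emph{Step 3: conclusion.}
By \eqref{eq:top} and (d), the free $R$-modules $(1-\eps)\nabla$ and
$(1-\eps')\nabla'$ both have rank $1+\dim(1-\eps)\ov J$. Both surject onto
$(1-\eps)J$. Over a local ring, two surjections from free modules of the same finite
rank onto a given module differ by an isomorphism of their sources. Take the direct
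sum of such an isomorphism with the equality $\eps\nabla=\eps'\nabla'$. We get an
$R$-linear isomorphism $\theta:\nabla\to\nabla'$ with $\pi'\theta=\pi$. By Lemma
\ref{lem:glue}(b), the rule $(a,g)\mapsto(a,\theta g\theta^{-1})$ is an isomorphism
$A\iso A'$. By construction it extends $\phi$, and $\theta$ identifies
$\Delta=\ker\pi$ with $\Delta'=\ker\pi'$.
\end{proof}

\begin{thm}\label{thm:unique}
Let $P\in\scrC$ and $P'\in\scrC'$ be tilting objects, and let
$\phi:\End(P)\to\End(P')$ be an $R$-algebra homomorphism. Assume that
\begin{itemize}
\item[(a)] for each $\lam$, the module $\Hom(KP,K\Delta(\lam))$ is nonzero and is
isomorphic to $\phi^*\Hom(KP',K\Delta'(\lam))$,
\item[(b)] $\scrC$ and $\scrC'$ have the same Jantzen numbers,
\item[(c)] each tilting object of $\ov\scrC$ is both a subobject and a quotient of a
direct sum of copies of $\ov P$.
\end{itemize}
Then there is an $R$-linear equivalence $\scrC\iso\scrC'$ which takes $\Delta(\lam)$
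to $\Delta'(\lam)$, takes $P$ to $P'$, and induces $\phi$ on their endomorphism
algebras.
\end{thm}

\begin{proof}
Put $T=P\oplus\bigoplus_\lam T(\lam)$ and let $\eps\in\End(T)$ be the projection
onto $P$. Define $T'$, $\eps'$ in the same way. We check the hypotheses of
Proposition \ref{prop:unique} for the algebras $\End(T)$, $\End(T')$, using (H3).

Hypothesis (a) holds because $\Hom(K\Delta(\lam),KP)$ is dual to
$\Hom(KP,K\Delta(\lam))$. Hypothesis (b) follows from Lemma \ref{lem:euler}, and (d)
holds because each $T(\lam)$ occurs once in $(1-\eps)T$. For (c), let
$f:\ov{\Delta(\lam)}\to\ov T$ be nonzero. As $\ov T$ embeds in a sum of copies of
$\ov P$, there is $g:\ov T\to\ov P$ with $gf\neq0$. So $\eps$ kills no nonzero
submodule of $\Hom(\ov{\Delta(\lam)},\ov T)$. Likewise, as $\ov T$ is a quotient of
such a sum, $\eps$ kills no nonzero submodule of the right module
$\Hom(\ov T,\ov{\nabla(\lam)})$. Hence it kills no nonzero quotient of its dual.

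The proposition and (H3) yield an equivalence of exact categories
$\scrC^\Delta\iso\scrC'^{\Delta}$ with the required effect on $\Delta(\lam)$, $P$
and $\End(P)$. The projective objects of the exact category $\scrC^\Delta$ are those
of $\scrC$, and similarly for $\scrC'$. So this equivalence extends to
$\scrC\iso\scrC'$ by taking projective presentations.
\end{proof}

\begin{rk}
In Proposition \ref{prop:unique}, suppose that $\phi$ is invertible and that (c)
holds on both sides. Then Steps 1 and 2 go through by symmetry, and (b) is not
needed. This is a variant of Rouquier's uniqueness theorem \cite[thm.~4.49]{R} in
which no $1$-faithfulness is assumed.
\end{rk}

\section{Partitions and Hecke algebras}

\subsection{Parameters}
Fix positive integers $e,\ell,d$ and a tuple of integers
$\nu=(\nu_1,\dots,\nu_\ell)$ with $\nu_p\geqslant d$ for all $p$. Put
$N=\sum_p\nu_p$. We deform along the line
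\begin{equation}\label{eq:line}
\kappa=-e+\hbar,\qquad \tau_p=-p\hbar/\ell,\qquad s_p=\nu_p+\tau_p.
\end{equation}
Write $q^a=\exp(-2\pi\sqrt{-1}\,a/\kappa)$ and $q=q^1$. Put
$s^\star=(-s_\ell,\dots,-s_1)$, and define $\nu^\star$ similarly.

\subsection{Partitions}
Let $\scrP$ be the set of $\ell$-partitions $\lam=(\lam^1,\dots,\lam^\ell)$ of $d$.
Put $\lam^\star=({}^t\lam^\ell,\dots,{}^t\lam^1)$. A box $\square$ of $\lam$ lies in
a component $p(\square)$, and its content $\ct(\square)$ is its column number minus
its row number. Set
\begin{equation}\label{eq:c}
c(\lam)=\sum_{\square\in\lam}\Bigl(p(\square)-\frac\ell e
\bigl(\nu_{p(\square)}+\ct(\square)\bigr)\Bigr).
\end{equation}
Fix a total order on $\scrP$ such that $\lam<\mu$ whenever $c(\lam)>c(\mu)$.

Cut $[1,N]$ into consecutive blocks of sizes $\nu_1,\dots,\nu_\ell$, and let $p_k$
be the number of the block containing $k$. Let $\bfone_1,\dots,\bfone_N$ be the
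standard basis of $\bbZ^N$. Put
$\rho_\nu=(\nu_1,\dots,2,1,\ \dots,\ \nu_\ell,\dots,2,1)$. A tuple $b\in\bbZ^N$ is
\emph{dominant} if it is strictly decreasing on each block. Let $\scrB$ be the set
of dominant $b$ such that the entries of $b-\rho_\nu$ add up to $d$.

Pad each $\lam^p$ with zeros to length $\nu_p$. Since $\nu_p\geqslant d$, the map
$\lam\mapsto\lam+\rho_\nu$ identifies $\scrP$ with the set of $b\in\scrB$ whose
entries are positive. Summing \eqref{eq:c} row by row gives
\begin{equation}\label{eq:cb}
c(b)=\sum_k\Bigl(p_kb_k-\frac\ell e\binom{b_k}2\Bigr)+\text{a constant}.
\end{equation}
We use this formula to define $c$ on $\bbZ^N$. It is invariant under permutations
inside the blocks.

\subsection{Cyclotomic Hecke algebras}\label{ss:hecke}
Let $\bfH^s$ be the $R$-algebra generated by $T_1,\dots,T_{d-1}$ and by commuting
invertible elements $X_1,\dots,X_d$, subject to the braid relations among the $T_i$
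and to
\begin{gather*}
(T_i+1)(T_i-q)=0,\qquad \textstyle\prod_p(X_1-q^{s_p})=0,\\
T_iX_iT_i=qX_{i+1},\qquad T_iX_j=X_jT_i\quad(j\neq i,i+1).
\end{gather*}
Write $\bfH^\nu=\ov{\bfH^s}$. These algebras are symmetric \cite{MM}.

In $K$, the element $q$ is not a root of unity. Further,
$q^{s_p-s_{p'}}\notin q^\bbZ$ for $p\neq p'$, because $(p-p')/\ell\notin\bbZ$. Hence
$K\bfH^s$ is split semi-simple \cite{A}. Its simple modules $S(\lam)$ are labeled by
$\scrP$. The module $S(\lam)$ has a basis indexed by the standard tableaux of shape
$\lam$, in which $X_i$ acts diagonally by $q^{s_{p(\square)}+\ct(\square)}$, where
$\square$ is the box filled with $i$ \cite{AK}. Different $\lam$'s give disjoint
joint spectra.

There is an isomorphism $\IM:\bfH^s\to\bfH^{s^\star}$ with $T_i\mapsto-qT_i^{-1}$
and $X_i\mapsto X_i^{-1}$. Comparing spectra, we see that $\IM^*$ takes the simple
$K\bfH^{s^\star}$-module labeled by $\lam^\star$ to $S(\lam)$.

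\section{The categories $\calO$ and $\bfA$}

\subsection{Reminder on CRDAHA's}\label{ss:cher}
Our conventions are those of \cite[\S 6]{R} and \cite{RSVV}. Let $\Gamma$ be the
group of $\ell$-th roots of unity and $W=\frakS_d\ltimes\Gamma^d$. For
$\gamma\in\Gamma$, let $\gamma_i\in\Gamma^d$ be its copy in position $i$. Put
$s_{ij}^\gamma=s_{ij}\gamma_i\gamma_j^{-1}$, where $s_{ij}$ is the transposition,
and $\pi_{i,p}=\ell^{-1}\sum_\gamma\gamma^{-p}\gamma_i$. The group $W$ acts on
$\frakh=\bigoplus_i\bbC y_i$, with $\gamma_iy_i=\gamma y_i$, and on the dual space
$\frakh^*=\bigoplus_i\bbC x_i$. The simple $W$-module $\scrX(\lam)$ is induced from
the outer tensor product of the Specht modules of the $\lam^p$, the $p$-th one being
twisted by the character $\gamma\mapsto\gamma^{p-1}$ of $\Gamma$.

The CRDAHA with parameters $(s,\kappa)$ is generated over $R$ by $W$, by commuting
elements $x_i$ and by commuting elements $y_i$. They are permuted and scaled by $W$
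as above, and
\[[y_i,x_j]=\frac1\kappa\sum_\gamma\gamma s_{ij}^\gamma\quad(i\neq j),\qquad
[y_i,x_i]=1-\frac1\kappa\sum_{j\neq i,\,\gamma}s_{ij}^\gamma
+\ell\sum_{p=0}^{\ell-1}(h_p-h_{p-1})\pi_{i,p}.\]
Here $h_p=-s_{p+1}/\kappa-p/\ell$ and $h_{-1}=h_{\ell-1}$. The Euler element
\[\eu_0=\sum_ix_iy_i-\frac1\kappa\sum_{i<j,\,\gamma}s_{ij}^\gamma
+\ell\sum_{i,p}h_p\pi_{i,p}\]
commutes with $W$ and satisfies $[\eu_0,x_i]=x_i$, $[\eu_0,y_i]=-y_i$. The sum
$\sum_{i<j,\gamma}s_{ij}^\gamma$ acts on $\scrX(\lam)$ by
$\ell\sum_\square\ct(\square)$.

\emph{From now on we take the parameters $(s^\star,\kappa)$.} Let $\calO_R$ be the
category $\calO$ of this algebra. We put $E_\lam=\scrX(\lam^\star)$ and write
$\Delta(\lam)=R[\frakh]\otimes E_\lam$ for the corresponding standard module. The
reduction of $\calO_R$ is the category $\calO^{\nu^\star,-e}\{d\}$, and
$\ov{\Delta(\lam)}$ is its standard module $\Delta(\lam^\star)^{\nu^\star,-e}$.

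By \eqref{eq:line}, we now have $h_{\ell-p}+1=(\nu_p-pe/\ell)/\kappa$ for
$p\in[1,\ell]$. Multiply each $y_i$ by the unit $-\kappa/e=1-\hbar/e$. The relations
become
\begin{equation}\label{eq:poly}
[y_i,x_j]\in(1-\hbar/e)\,\delta_{ij}+\bbC W.
\end{equation}
So they define an algebra $U$ over $\bbC[\hbar]$. We grade it by $\deg x_i=1$,
$\deg y_i=-1$, $\deg W=0$. The element $\eu=(1-\hbar/e)(\eu_0+\ell d)$ lies in $U$,
and it acts on $E_\lam\subset\Delta(\lam)$ by
\[-\frac\kappa e\cdot\frac\ell\kappa\sum_{\square\in\lam}
\Bigl(\ct(\square)+\nu_{p(\square)}-\frac{p(\square)\,e}\ell\Bigr)=c(\lam).\]

\subsection{The $\KZ$-functor}
We recall the following from \cite[\S\S 2, 3, 5]{GGOR} and \cite[\S\S 5, 6]{R}. For
(K3), see also \cite[lem.~3.1]{S1} and the end of \S\ref{ss:hecke}.

\begin{itemize}
\item[(K1)] $\calO_R$ is a highest weight $R$-category on $\scrP$. The costandard
module $\nabla(\lam)$ is the graded dual of a standard right module, the latter
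being free over $R[y_1,\dots,y_d]$.
\item[(K2)] The functor $\IM^*\KZ:\calO_R\to\bfH^s\mmod$ is represented by a
projective object $P$ with $\End(P)^\op=\bfH^s$. Its reduction
$\Hom(\ov P,\bullet)$ is the functor $\IM^*\KZ$ of $\calO^{\nu^\star,-e}\{d\}$. This
last functor is fully faithful on projectives, and it kills exactly the modules
which are torsion over $\bbC[\frakh]$.
\item[(K3)] $\Hom(KP,K\Delta(\lam))\simeq S(\lam)$.
\end{itemize}

The next lemma is well known.

\begin{lemma}\label{lem:P}
The object $P$ is tilting. Each tilting object of $\ov{\calO_R}$ is a subobject and
a quotient of a direct sum of copies of $\ov P$.
\end{lemma}

\begin{proof}
Write $\ov{\calO_R}=B\mmod$ and $\ov P=B\eps$ with $\eps$ an idempotent. By (K2) and
the symmetry of $\bfH^\nu$, we have
\[\ov P=\Hom_B(B,\ov P)=\Hom_{\bfH^\nu}(\eps B,\bfH^\nu)\simeq\Hom_\bbC(\eps B,\bbC).\]
So $\ov P$ is injective as well as projective, and $P$ is tilting by (H1). Moreover,
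each simple module which is not torsion is a submodule and a quotient of $\ov P$.

A $\Delta$-filtered module is free over $\bbC[\frakh]$, so it has no torsion
submodule. Hence it embeds in a sum of copies of $\ov P$. A nonzero quotient of
$\ov{\nabla(\lam)}$ is the graded dual of a nonzero submodule of a free
$\bbC[y_1,\dots,y_d]$-module. The dimension of its part of degree $m$ therefore
grows like $m^{d-1}$, so it is not torsion. Thus $\ov{\nabla(\lam)}$ is a quotient
of a sum of copies of $\ov P$. As $\ov P$ is projective, the same holds for every
$\nabla$-filtered module.
\end{proof}

\subsection{Affine Lie algebras}\label{ss:affine}
Let $\frakg=\mathfrak{gl}_N$, with matrix units $e_{kl}$ and natural module $V$. On
the affine side, $U$ denotes the $\bbC[\hbar]$-algebra generated by elements
$\xi t^n$, linear in $\xi\in\frakg$, with $n\in\bbZ$ and
\[[\xi t^n,\zeta t^{n'}]=[\xi,\zeta]t^{n+n'}
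+n\,\delta_{n,-n'}\bigl((\kappa-N)\tr(\xi\zeta)+\tr\xi\,\tr\zeta\bigr).\]
The last term only fixes the level on the scalar matrices, and any other nonzero
level there leads to the same categories. Our normalization is the one for which the
Sugawara operator $\mathfrak L_0$, given by
\[2\kappa\mathfrak L_0=\sum_{k,l}e_{kl}e_{lk}
+2\sum_{n>0}\sum_{k,l}(e_{kl}t^{-n})(e_{lk}t^n),\]
satisfies $[\mathfrak L_0,\xi t^n]=-n\,\xi t^n$. As usual, we omit the derivation,
since its action is recovered from $\mathfrak L_0$.

Grade $U$ by $\deg(e_{lk}t^{-n})=\ell n+p_l-p_k$. Let $\frakn_j$ be the span of the
generators of degree $j$, and put $\frakn=\bigoplus_{j>0}\frakn_j$. Then
$\frakm=\frakn_0$ is the Lie algebra of $G=\prod_pGL_{\nu_p}$, and
$\bfp=\bigoplus_{j\leqslant0}\frakn_j$ is the affine parabolic subalgebra of type
$\nu$.

Put $\rho=(0,-1,\dots,1-N)$ and $\tau=(\tau_{p_k})_k$. The weight
$\rho_\nu+\tau-\rho$ is a character of $\frakm$. We always subtract it when we view
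a $U$-module as a $G$-module. For $b$ dominant, let $E_b$ be the simple $G$-module
of highest weight $b-\rho_\nu$. Let $\bD(b)=U(\frakn)\otimes E_b[\hbar]$ be the
parabolic Verma module of highest weight $b+\tau-\rho$. We use the same symbol for
its base change to $R$, and we write $\bD(\emptyset)=\bD(\rho_\nu)$. Let $\sigma$ be
the anti-involution $e_{kl}t^n\mapsto e_{lk}t^{-n}$, and let $\scrD$ be the graded
dual twisted by $\sigma$.

Consider the operator
\[\eu=-\frac\ell{2e}\,(2\kappa\mathfrak L_0)+(1-\hbar/e)\sum_kp_ke_{kk}+\text{a constant}.\]
We have $[\eu,\xi]=(1-\hbar/e)\deg(\xi)\,\xi$ for homogeneous $\xi\in U$. For
$b\in\scrB$, the operator $2\kappa\mathfrak L_0$ acts on $E_b\subset\bD(b)$ by
$|b+\tau|^2$, up to a term independent of $b$. Up to such a term, $\eu$ thus acts by
\[-\frac\ell{2e}|b|^2+\frac\hbar e\sum_kp_kb_k+(1-\hbar/e)\sum_kp_kb_k.\]
By \eqref{eq:cb}, we can choose the constant in $\bbC[\hbar]$ so that $\eu$ acts on
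$E_b$ by $c(b)$ for all $b\in\scrB$.

\subsection{Definition of the category $\bfA$}
Let $\bfL(b)$ be the simple quotient of $\ov{\bD(b)}$. By \cite[prop.~A.6.1]{VV},
\begin{equation}\label{eq:ideal}
\text{if $\lam\in\scrP$ and $\bfL(b)$ is a constituent of $\ov{\bD(\lam)}$, then
$b\in\scrP$.}
\end{equation}
The category $\bfA^{\nu,-e}\{d\}$ is the Serre subcategory of the affine parabolic
category O at $\hbar=0$ generated by the $\bfL(\lam)$ with $\lam\in\scrP$.

To deform it, consider the modules $M$ over $R\otimes_{\bbC[\hbar]}U$ which admit a
compatible grading $M=\bigoplus_{a\in\bbQ}M_a$, bounded below, with the following
properties. Each $M_a$ is finitely generated over $R$ and is a sum of $G$-modules
$E_b$ with $b\in\scrB$, and $\eu-a$ is nilpotent on $\ov{M_a}$. Such a grading is
unique. Let $\bfA_R$ consist of those $M$ whose simple subquotients are among the
$\bfL(\lam)$ with $\lam\in\scrP$.

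\begin{lemma}\label{lem:A}
$\bfA_R$ is a highest weight $R$-category on $\scrP$, with standard objects
$\bD(\lam)$ and costandard objects $\scrD\bD(\lam)$. Its reduction is
$\bfA^{\nu,-e}\{d\}$.
\end{lemma}

\begin{proof}
This is the usual theory of deformed category O, see \cite{RW}, \cite[\S 2]{F},
\cite[\S 2]{S2}, and \cite[\S 2]{L} for the present setting. We recall the argument.
Put $a_0=\min c(\scrP)$. Only finitely many $b\in\scrB$ satisfy $c(b)\geqslant a_0$.
On the modules living in degrees $\geqslant a_0$, the exact functor
$M\mapsto\Hom_G(E_b,M_{c(b)})$ is represented by a direct summand of a module
induced from $\bfp$. This summand has a finite filtration with $\bD(b)$ on top and
with other sections $\bD(b')$ such that $c(b')<c(b)$. So these modules form a
highest weight $R$-category, in which $\scrD$ takes standard objects to costandard
ones. By BGG reciprocity, we may use the order generated by the relations
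$[\ov{\bD(b)}:\bfL(b')]\neq0$. For this order $\scrP$ is an ideal by
\eqref{eq:ideal}, and \cite[prop.~4.13]{R} applies. Finally, our total order on
$\scrP$ refines this one.
\end{proof}

\section{Comparison of the sum formulas}

\subsection{The degree of the determinant}
We treat both sides at once, over $\bbC[\hbar]$. On the CRDAHA side, put $G=W$ and
$\frakn=\frakn_1=\frakh^*$, and let the labels $b$ run over $\scrP$. On the affine
side, $G$ and $\frakn$ are as in \S\ref{ss:affine} and $b$ runs over $\scrB$. In
both cases let $\iota_b:\Delta(b)\to\nabla(b)$ be the map from the standard to the
costandard module which is the identity on $E_b$. We place $E_b$ in degree $0$. The
following two properties hold.

\begin{itemize}
\item[(S1)] The operator $\eu$ acts by $c(b)+m(1-\hbar/e)$ on the parts of degree
$m$ of $\Delta(b)$ and $\nabla(b)$.
\item[(S2)] Both modules can be identified with $S(\frakn)\otimes E_b[\hbar]$, as
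graded $G$-modules, in such a way that the component of $\iota_b$ from $S^a(\frakn)$
to $S^{a'}(\frakn)$ has degree $\leqslant\min(a,a')$ in $\hbar$, and that the
coefficient of $\hbar^a$ is invertible when $a=a'$.
\end{itemize}

Property (S1) follows from the formulas for $\eu$ in Section 4. For (S2), use the
PBW theorem and the symmetrization map. An entry of $\iota_b$ is computed by moving
$a'$ generators of negative degree across $a$ generators of positive degree. Each
factor $\hbar$ comes from a commutator of total degree zero, which uses up at least
one generator of each kind. This gives the bound. For $a=a'$, the coefficient of
$\hbar^a$ is the pairing of symmetric powers induced by the coefficient of $\hbar$
in a single commutator. On the CRDAHA side this coefficient is $-\delta_{ij}/e$, by
\eqref{eq:poly}. On the affine side, by \eqref{eq:line}, it pairs $e_{kl}t^n$ only
with $e_{lk}t^{-n}$, with the value
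$n+(p_l-p_k)/\ell=\deg(e_{lk}t^{-n})/\ell\neq0$. Both pairings are perfect.

For a graded $G$-module $M$ with finite dimensional pieces, put
$\ch M=\sum_m[M_m]\,u^m$. Set $\mathsf S=\ch S(\frakn)$. For a $G$-module $E$, let
$E^{(r)}$ be the virtual module with character $g\mapsto\tr(g^r,E)$.

\begin{prop}\label{prop:sum}
The map $\iota_b$ is invertible over $\bbC(\hbar)$. Its cokernel over $R$ has the
character
\[\sum_{b'}\Bigl[\,\sum_{rj=m}\frakn_j^{(r)}\otimes E_b:E_{b'}\Bigr]\,u^m\,[E_{b'}]\,
\mathsf S,\qquad m=c(b')-c(b).\]
Here $r,j$ are positive integers, and $b'$ runs over the labels such that $m$ is a
positive integer.
\end{prop}

\begin{proof}
Restrict $\iota_b$ to the multiplicity space of a simple $G$-module in a given
degree. By (S2), its determinant is a nonzero polynomial whose degree is the sum of
the exponents $a$ over a basis adapted to the $S^a(\frakn)$. This degree is also the
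dimension over $\bbC$ of the cokernel. So the cokernel $C$ of $\iota_b$ over
$\bbC[\hbar]$ satisfies
\begin{equation}\label{eq:total}
\ch C=[E_b]\sum_aa\,\ch S^a(\frakn)
=[E_b]\;\mathsf S\sum_{r,j\geqslant1}[\frakn_j^{(r)}]\,u^{rj}.
\end{equation}
The second equality is the derivative at $w=1$ of the identity
\[\sum_aw^a\ch S^a(\frakn)=\exp\Bigl(\sum_{r,j}w^r\,[\frakn_j^{(r)}]\,u^{rj}/r\Bigr).\]

Write $C=\bigoplus_{\theta\in\bbC}C_\theta$, where $\hbar-\theta$ is locally
nilpotent on $C_\theta$. The cokernel over $R$ is $C_0$. The series $\mathsf S$ is
invertible and $C$ vanishes in degree $0$, so there is a unique expansion
\[\ch C_\theta=\sum_{b',\,m>0}a_\theta(b',m)\,u^m\,[E_{b'}]\,\mathsf S.\]
We claim that $a_\theta(b',m)=0$ unless
\begin{equation}\label{eq:link}
c(b')=c(b)+m(1-\theta/e).
\end{equation}

Indeed, the $(\hbar-\theta)$-adic filtration of $C_\theta$ is finite in each degree.
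Its sections are graded modules $M$, killed by $\hbar-\theta$, on which $\eu$ acts
in each degree $m$ by the right hand side of \eqref{eq:link}. Let $M$ be any module
of this kind and let $M_m$ be its lowest nonzero piece. The generators of negative
degree kill $M_m$, so each $E_{b'}\subset M_m$ satisfies \eqref{eq:link}. Hence $M$
receives a map, bijective in degree $m$, from a direct sum of standard modules at
$\hbar=\theta$, shifted by $m$, whose labels satisfy \eqref{eq:link}. Its kernel and
its cokernel are of the same kind as $M$ and start in a higher degree. Repeating
this proves the claim.

For given $b'$ and $m>0$, exactly one $\theta$ solves \eqref{eq:link}. It is $0$ if
and only if $m=c(b')-c(b)$. In this case $a_0(b',m)=\sum_\theta a_\theta(b',m)$, and
this number is read off from \eqref{eq:total}.
\end{proof}

\subsection{Comparison of the Jantzen numbers}

\begin{prop}\label{prop:same}
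The categories $\calO_R$ and $\bfA_R$ are semi-simple over $K$, and they have the
same Jantzen numbers.
\end{prop}

\begin{proof}
Over $K$, the standard and costandard objects coincide by Proposition
\ref{prop:sum}. So they are simple, and there are no extensions between them.

Graded by the generalized eigenvalues of $\eu$, the modules $\ov{\Delta(b)}$ have
the linearly independent characters $u^{c(b)}[E_b]\,\mathsf S$. So Proposition
\ref{prop:sum} computes the Jantzen numbers. Fix $\lam,\mu\in\scrP$ and put
$m=c(\lam)-c(\mu)$. On both sides, $\jj_{\lam\mu}$ vanishes unless $m$ is a positive
integer, and then it is the multiplicity of $E_\lam$ in
$\sum_{rj=m}\frakn_j^{(r)}\otimes E_\mu$. Put $b=\mu+\rho_\nu$.

\emph{The affine side.} Let $\mathsf x_1,\dots,\mathsf x_N$ be the coordinates on
the diagonal torus of $G$. For $b'\in\bbZ^N$, let $|b'\rangle$ be the
antisymmetrization of $\mathsf x^{b'}$ over the blocks, divided by that of
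$\mathsf x^{\rho_\nu}$. It is alternating in $b'$, and it is the character of
$E_{b'}$ if $b'$ is dominant. In particular, $|\lam+\rho_\nu\rangle$ is the product
$\mathsf s_\lam$ of the Schur polynomials of the $\lam^p$. The character of
$\frakn_j$ is the sum of the $\mathsf x_l/\mathsf x_k$ over the pairs with
$p_l\equiv p_k+j$ modulo $\ell$. So $\jj_{\lam\mu}$ is the coefficient of
$\mathsf s_\lam$ in
\begin{equation}\label{eq:hooks}
\sum_{rj=m}\ \sum_{p_l\equiv p_k+j}|\,b-r\bfone_k+r\bfone_l\,\rangle.
\end{equation}

\emph{The CRDAHA side.} Let $\mathsf p_{r,p}$ be the $r$-th power sum in the $p$-th
of $\ell$ sets of variables, with $p$ read modulo $\ell$. Put
$P_r(\gamma)=\sum_p\gamma^p\,\mathsf p_{r,p}$. For $w\in W$, let $P_w$ be the
product of the $P_r(\gamma)$ over the cycles of $w$, where $r$ is the length of the
cycle and $\gamma$ is the product of its entries in $\Gamma$. Let $\mathrm{sgn}$ be
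the sign character of $\frakS_d$. In $\mathrm{sgn}\otimes E_\lam$, the Specht module
of $\lam^p$ is twisted by $\gamma\mapsto\gamma^{-p}$. So the characteristic map
$f\mapsto|W|^{-1}\sum_wf(w)P_w$ takes $\mathrm{sgn}\otimes E_\lam$ to
$\mathsf s_\lam$ \cite[ch.~I, app.~B]{M}.

A cycle of type $(r,\gamma)$ contributes $r\gamma^{-j}$ to $\tr(w^m,\frakh^*)$ if
$m=rj$, and contributes $0$ if $r$ does not divide $m$. Thus tensoring with
$(\frakh^*)^{(m)}$ becomes the derivation which multiplies $P_r(\gamma)$ by this
contribution, that is
\[\sum_{rj=m}\ \sum_p\ \mathsf p_{r,p+j}\;r\,\frac\partial{\partial\mathsf p_{r,p}}.\]
Only degrees $\leqslant d\leqslant\nu_p$ occur, so we may take as our $p$-th set of
variables the $\mathsf x_k$ with $p_k=p$. By the Murnaghan--Nakayama rule, the
operator $r\,\partial/\partial\mathsf p_{r,p}$ takes $|b\rangle$ to the sum of the
$|b-r\bfone_k\rangle$ with $p_k=p$ and $b_k>r$. Multiplication by $\mathsf p_{r,p}$
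takes any $|b'\rangle$ to the sum of the $|b'+r\bfone_l\rangle$ with $p_l=p$. So
$\jj_{\lam\mu}$ is the coefficient of $\mathsf s_\lam$ in the part of
\eqref{eq:hooks} where $b_k>r$.

\emph{The other terms do not contribute.} Suppose that a term of \eqref{eq:hooks}
equals $\pm\mathsf s_\lam$. Then $c(b-r\bfone_k+r\bfone_l)-c(b)=m=rj$. In particular
$k\neq l$, and \eqref{eq:cb} gives
\[r(p_l-p_k)+\frac{\ell r}e\,(b_k-b_l-r)=rj.\]
Write $j=p_l-p_k+\ell n$. We have $n\geqslant0$, because $j>0$ and $p_l-p_k<\ell$.
The equation above says that $b_k-r=b_l+ne$. Since $b_l>0$, we get $b_k>r$.
\end{proof}

\section{The module $\bfT_d$ and its deformation}

\subsection{Coinvariants}
Let $Z\subset(\bbC^\times)^d$ be the set of tuples with distinct entries. For
$z\in Z$, let $V(z)$ be the space $V^{\otimes d}$, on which $\xi t^n$ acts by
$\sum_iz_i^n\xi_i$. For $M\in\bfA_R$, let $M^\sigma$ be $M$ viewed as a right module
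through $\sigma$. The space of coinvariants is
\[\Phi_z(M)=M^\sigma\otimes_U\bigl(\bD(\emptyset)\otimes V(z)\bigr).\]
The functor $\Phi_z$ is right exact and commutes with base change.

\begin{lemma}\label{lem:free}
If $M$ is $\Delta$-filtered, the $\Phi_z(M)$ are the fibers of a free $R[Z]$-module
of finite rank. Further,
$\Phi_z(\bD(\lam))^*=R\otimes\Hom_G(V^{\otimes d},E_\lam)$.
\end{lemma}

\begin{proof}
The module $\bD(\emptyset)$ is induced from a $\bfp$-module $R_\emptyset$ of rank
one. By the tensor identity, we get
$\Phi_z(M)=M^\sigma\otimes_{U(\bfp)}(R_\emptyset\otimes V(z))$. Over
$\frakm\oplus\frakn$, a standard module is induced from $\frakm$, so a
$\Delta$-filtration of $M$ splits. Since $\sigma$ exchanges $\frakm\oplus\frakn$ and
$\bfp$, each section $\bD(\lam)$ of $M$ contributes a direct summand
$R\otimes(E_\lam^*\otimes V^{\otimes d})_G$, independently of $z$.
\end{proof}

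The dual bundle carries the Knizhnik--Zamolodchikov connection. View its sections as
linear forms $\varphi$ on $M\otimes\bD(\emptyset)\otimes V^{\otimes d}$, and label
the factors by $\infty,0,1,\dots,d$. Put
$\Omega_{ij}=\sum_{k,l}(e_{kl})_i(e_{lk})_j$. The horizontal sections are given by
\begin{multline}\label{eq:KZ}
\kappa\,\partial_{z_i}\varphi=\varphi\circ\Bigl(\,
\sum_{1\leqslant j\leqslant d,\ j\neq i}\frac{\Omega_{ij}}{z_i-z_j}
+\sum_{k,l}\sum_{n\geqslant0}z_i^{-n-1}(e_{kl}t^n)_0(e_{lk})_i\\
+\sum_{k,l}\sum_{n>0}z_i^{n-1}(e_{lk}t^n)_\infty(e_{lk})_i\Bigr).
\end{multline}
This is the standard connection on conformal blocks, see \cite{KL},
\cite[ch.~7]{BK}. It is flat, $\frakS_d$-equivariant and functorial in $M$. These
properties follow formally from the relations of $U$, so they hold over any ring in
which $\kappa$ is invertible. By working modulo each power of $\hbar$, we get a
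monodromy action over $R$.

Fix a base point $0<z_1<\dots<z_d$ and write $\Phi=\Phi_z$. Let $X_i$ be the
monodromy of a full turn of $z_i$ around $0,z_1,\dots,z_{i-1}$. Let $T_i$ be
$q^{1/2}$ times the monodromy of the half turn exchanging $z_i$ and $z_{i+1}$. We
orient the loops so that a full turn multiplies $z^{a/\kappa}$ by $q^a$. These
operators act on $\Phi(M)^*$. The relations of the affine braid group give all the
defining relations of $\bfH^s$, except the quadratic and the cyclotomic ones.

\subsection{Reminder on the Kazhdan--Lusztig tensor product}\label{ss:KL}
In this subsection $\hbar=0$. Let $\bfV$ be the Weyl module induced from $V$, and
let $f=\bullet\,\dot\otimes\,\bfV$ be the Kazhdan--Lusztig tensor product with it.
By definition $\bfT_d=f^d(\ov{\bD(\emptyset)})$. The braiding defines endomorphisms
of $\bfT_d$: the element $X_i$ is the square of the braiding of
$f^{i-1}(\ov{\bD(\emptyset)})$ with $\bfV$, and $T_i$ is $q^{1/2}$ times the
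braiding of two consecutive copies of $\bfV$. They give a homomorphism and a functor
\[\psi:\bfH^\nu\to\End(\bfT_d)^\op,\qquad
\Psi=\Hom(\bfT_d,\bullet):\bfA^{\nu,-e}\{d\}\to\bfH^\nu\mmod.\]
We use two facts about this construction. They come from \cite{KL} and, for
parabolic categories, from \cite{Y} and \cite[app.~A.2]{VV}; see also
\cite[\S 4]{L}.

\begin{itemize}
\item[(F1)] The functor $f$ is exact on the affine parabolic category O, and it has
an exact two-sided adjoint $f^\vee$. Both preserve the $\Delta$-filtered modules.
The sections of $f(\ov{\bD(b)})$ are the $\ov{\bD(b+\bfone_k)}$ with $b+\bfone_k$
dominant.
\item[(F2)] There is an isomorphism
$\Hom(\bfT_d,\scrD M)\simeq\Hom_\bbC(\Phi(M),\bbC)$, functorial in
$M\in\bfA^{\nu,-e}\{d\}$, under which $X_i$ and $T_i$ act by the monodromy operators
of the same names.
\end{itemize}

Fact (F2) is the description of the tensor product and of its constraints by
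coinvariants, with each copy of $\bfV$ replaced by the evaluation module $V$.

Fact (F1) implies that $\bfT_d$ is a tilting object of $\bfA^{\nu,-e}\{d\}$. Indeed,
it is filtered by modules $\ov{\bD(\lam)}$ with $\lam\in\scrP$. The module
$\ov{\bD(\emptyset)}$ is simple by \eqref{eq:ideal} for $d=0$, hence it is
costandard. So
$\Ext^1(M,\bfT_d)=\Ext^1((f^\vee)^dM,\ov{\bD(\emptyset)})=0$ for any
$\Delta$-filtered $M$.

\subsection{Deformation of $\bfT_d$}

\begin{lemma}\label{lem:mono}
The operators $X_i$, $T_i$ make $K\Phi(\bD(\lam))^*$ a $K\bfH^s$-module isomorphic
to $S(\lam)$.
\end{lemma}

\begin{proof}
Let $M(b)$ be the parabolic Verma module of $\frakg$ from which $\bD(b)$ is induced.
Restricting $\varphi$ to $M(\lam)\otimes M(\emptyset)\otimes V^{\otimes d}$
identifies the space of Lemma \ref{lem:free} with
$\Hom_\frakg(M(\emptyset)\otimes V^{\otimes d},\scrD M(\lam))$. It turns
\eqref{eq:KZ} into the classical equation
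\[\kappa\,\partial_{z_i}\varphi=\varphi\circ\Bigl(\frac{\Omega_{0i}}{z_i}
+\sum_{1\leqslant j\leqslant d,\ j\neq i}\frac{\Omega_{ij}}{z_i-z_j}\Bigr).\]
This equation makes sense for all $(\kappa,\tau)\in\bbC^\times\times\bbC^\ell$, on
the fixed space $\Hom_G(V^{\otimes d},E_\lam)$, with coefficients polynomial in
$\tau$. So its monodromy is holomorphic in $(\kappa,\tau)$, and the monodromy over
$R$ is the Taylor expansion along \eqref{eq:line}. We must check the relations of
$\bfH^s$ and an equality of characters. These are analytic identities, so we may
assume that $(\kappa,\tau)$ is a generic complex point.

Then $M(b)\otimes V$ is the direct sum of the $M(b+\bfone_k)$ with $b+\bfone_k$
dominant. The operator $\sum_{k',l'}e_{k'l'}\otimes e_{l'k'}$ acts on the summand
$M(b+\bfone_k)$ by $b_k+\tau_{p_k}$. This is $s_{p(\square)}+\ct(\square)$, where
$\square$ is the added box. So our space has a basis indexed by the standard
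tableaux of shape $\lam$, in which $\omega_i=\sum_{0\leqslant j<i}\Omega_{ji}$ acts
diagonally by the value of $s_{p(\square)}+\ct(\square)$ on the box filled with $i$.

The equation has no resonances. In the region $|z_1|\ll\dots\ll|z_d|$ it thus has a
fundamental solution with leading term $\prod_iz_i^{\omega_i/\kappa}$. Therefore the
$X_i$ are simultaneously diagonalizable, with the same joint spectrum as on
$S(\lam)$. In particular the cyclotomic relation holds. Looking near $z_i=z_{i+1}$,
we see that $T_i$ is conjugate to $q^{1/2}\,\Omega_{i,i+1}\,q^{\Omega_{i,i+1}/2}$.
As $\Omega_{i,i+1}$ is the flip of two factors, this gives $(T_i+1)(T_i-q)=0$. We
get a module over a semi-simple cyclotomic Hecke algebra, and its spectrum shows
that it is $S(\lam)$.
\end{proof}

\begin{prop}\label{prop:T}
There are a tilting object $\bfT_R\in\bfA_R$ and an $R$-algebra homomorphism
$\psi_R:\bfH^s\to\End(\bfT_R)^\op$ such that

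(a) the reduction of $(\bfT_R,\psi_R)$ is $(\bfT_d,\psi)$,

(b) $\Hom(K\bfT_R,K\bD(\lam))\simeq S(\lam)$ for each $\lam\in\scrP$.
\end{prop}

\begin{proof}
Write $\bfA_R=B\mmod$. Since $\Phi$ is right exact, we have
$\Phi=Y\otimes_B\bullet$ with $Y=\Phi(B)$. The module $Y$ is $R$-free by Lemma
\ref{lem:free}. Put $\bfT_R=\scrD(Y^*)$. For any $R$-free $M$ we have
\[\Hom(\bfT_R,\scrD M)=\Hom(M,Y^*)=\Phi(M)^*.\]
As $Y$ is free, the same formula holds for $\ov{\bfT_R}$ over $\bbC$. The monodromy
operators on $Y^*$ commute with $B$, by functoriality. So they give endomorphisms
$X_i$, $T_i$ of $\bfT_R$, which induce the monodromy on $\Phi(M)^*$ for each
$\Delta$-filtered $M$ and on its reduction.

By (F2) and Yoneda's lemma, $\ov{\bfT_R}$ is isomorphic to $\bfT_d$, compatibly with
$X_i$ and $T_i$. Hence $\bfT_R$ is tilting, by \S\ref{ss:KL} and (H1). Over $K$, the
category is semi-simple with simple objects $K\bD(\lam)\simeq K\scrD\bD(\lam)$. So
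$\End(\bfT_R)$ acts faithfully on $\bigoplus_\lam K\Phi(\bD(\lam))^*$. Now Lemma
\ref{lem:mono} gives both the relations of $\bfH^s$ and part (b).
\end{proof}

\section{Proof of Varagnolo--Vasserot's conjecture}

\begin{thm}\label{thm:main}
Let $e$ be a positive integer and assume that $\nu_p\geqslant d$ for all $p$. There
is an equivalence of highest weight categories
\[\Upsilon:\bfA^{\nu,-e}\{d\}\iso\calO^{\nu^\star,-e}\{d\}\]
which takes the parabolic Verma module $\ov{\bD(\lam)}$ to
$\Delta(\lam^\star)^{\nu^\star,-e}$ for each $\lam\in\scrP$, and which satisfies
$\Psi\simeq\IM^*\,\KZ\,\Upsilon$.
\end{thm}

\begin{proof}
By (K1), Lemma \ref{lem:A} and Proposition \ref{prop:same}, both $\calO_R$ and
$\bfA_R$ are highest weight categories on the ordered set $\scrP$ which are
semi-simple over $K$. We apply Theorem \ref{thm:unique} to $\scrC=\calO_R$ and
$\scrC'=\bfA_R$, to the tilting objects $P$ and $P'=\bfT_R$, and to the homomorphism
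\[\phi=\psi_R:\ \End(P)=(\bfH^s)^\op\longrightarrow\End(\bfT_R).\]
Hypothesis (a) is (K3) together with Proposition \ref{prop:T}(b). Hypothesis (b) is
Proposition \ref{prop:same}. Hypothesis (c) is Lemma \ref{lem:P}.

We obtain an $R$-linear equivalence $\calO_R\iso\bfA_R$ which takes $\Delta(\lam)$
to $\bD(\lam)$, and which takes $P$ to $\bfT_R$ compatibly with the actions of
$\bfH^s$. Restrict it to the objects killed by $\hbar$, and let $\Upsilon$ be a
quasi-inverse of this restriction. Then $\Upsilon$ matches the standard objects as
claimed. By Proposition \ref{prop:T}(a), it takes $\bfT_d$ to $\ov P$ compatibly
with $\bfH^\nu$. Hence, by (K2),
\[\Psi=\Hom(\bfT_d,\bullet)\simeq\Hom(\ov P,\Upsilon(\bullet))
=\IM^*\,\KZ\,\Upsilon.\qedhere\]
\end{proof}

The following properties are intermediate steps in \cite{RSVV}. Here they are
inherited from $\calO$.

\begin{cor}
(a) The map $\psi:\bfH^\nu\to\End(\bfT_d)^\op$ is an isomorphism.

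(b) The module $\bfT_d$ is projective and injective in $\bfA^{\nu,-e}\{d\}$.

(c) The functor $\Psi$ is fully faithful on projective objects.
\end{cor}

\begin{proof}
The corresponding statements for $\ov P$ are in (K2) and in the proof of Lemma
\ref{lem:P}.
\end{proof}

\end{document}
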